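# Automatic scaling invariance for group-like projections and invariant subalgebras of locally compact quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faal and Kasprzak identified the idempotent states of a locally compact quantum group with the scaling-invariant group-like projections of its dual. We show that scaling invariance follows from analyticity in the strip $|\operatorname{Im}z|\le 1/4$, and that $1/4$ is optimal. We also characterize idempotent states by two equations involving neither the scaling group nor the involution. Finally, we prove that every von Neumann subalgebra $N$ with $\Delta(N)\subset N\bar\otimes N$ is preserved by the scaling group and the unitary antipode. Hence all normal coideals come from closed quantum subgroups.

## 1. Introduction

Let $\mathbb G$ be a locally compact quantum group. Write $(M,\Delta)=(L^\infty(\widehat{\mathbb G}),\Delta_{\widehat{\mathbb G}})$, with duality conventions as in [FK]. Thus $(M,\Delta)$ is an arbitrary locally compact quantum group. Let $\tau$, $R$ and $S=R\tau_{-i/2}$ be its scaling group, unitary antipode and antipode.

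For $\mu\in C_0^u(\mathbb G)^*$, put $P_\mu=(\mathrm{id}\otimes\mu)(\mathbb W)\in M$, where $\mathbb W$ is the half-lifted multiplicative unitary. A nonzero projection $P\in M$ is *group-like* if
$$\Delta(P)(1\otimes P)=P\otimes P.$$
A unital von Neumann subalgebra $N\subset M$ is a *left coideal* if $\Delta(N)\subset M\bar\otimes N$, and is *invariant* if $\Delta(N)\subset N\bar\otimes N$. A left coideal $L\subset L^\infty(\mathbb G)$ is *integrable* if the right Haar weight is semifinite on it. It is *normal* if $\mathrm W^{\mathbb G}(1\otimes L)\mathrm W^{\mathbb G*}\subset M\bar\otimes L$, where $\mathrm W^{\mathbb G}$ is the multiplicative unitary of [FK].

### Previous results

Faal and Kasprzak [FK, Theorems 3.1 and 4.3] proved that $\omega\mapsto P_\omega$ is a bijection from idempotent states onto $\tau$-invariant group-like projections. Invariance is known to be automatic for central group-like projections [KKS] and for those of finite Haar weight [LWW, Proposition 4.2].

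Kasprzak [K] showed that invariance can fail. He extended the bijection to contractive idempotent functionals and $\tau$-invariant shifts of group-like projections. He also identified integrable coideals with the group-like projections satisfying an extra condition, which he verified for compact $\mathbb G$.

Compact quantum subgroups correspond to normal coideals that are integrable and scaling-invariant [KK, Theorem 5.15], [FK, Theorem 3.5]. Baaj and Vaes [BV, Proposition 10.5] proved that an invariant subalgebra is a locally compact quantum group provided it is preserved by $\tau$ and $R$. This proviso was known to be automatic for groups and their duals [TT], and for compact and discrete quantum groups (see [NY], [JKS]). To our knowledge the general case was open.

### New results

**Theorem A.**

1. *For a group-like projection $P\in M$, the following are equivalent:*
   - (a) *$P=P_\omega$ for an idempotent state $\omega$;*
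   - (b) *$P$ is $\tau$-invariant;*
   - (c) *$P\in D(\tau_{i/4})$;*
   - (d) *$R(P)=P$;*
   - (e) *$\Delta(P)(P\otimes1)=P\otimes P$.*
2. *The constant $1/4$ is optimal. For $\mathbb G=SU_q(2)$, $0<q<1$, there is a group-like projection that lies in $D(\tau_{is})$ for all $|s|<1/4$ and is not $\tau$-invariant.*
3. *The nonzero elements $x\in M$ satisfying*
$$\Delta(x)(1\otimes x)=x\otimes x=\Delta(x)(x\otimes1)$$
*are exactly the nonzero scalar multiples of the projections $P_\omega$, with $\omega$ an idempotent state.*
4. *Sending $L$ to the projection onto $L^2(L)$ is a bijection from the integrable left coideals of $L^\infty(\mathbb G)$ onto all group-like projections of $M$.*

The equivalence (a)⇔(b), and the fact that these conditions imply the others, are due to [FK]. The converse implications are new. In particular, every group-like projection in $D(S)$ comes from an idempotent state. Part 4 is a short addition to [K]: its extra condition always holds.

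**Theorem B.** *Let $P$ be group-like, and let $Q\ne0$ be a projection with $\Delta(Q)(1\otimes Q)=P\otimes Q$ (a right shift of $P$). The following are equivalent:*

- (a) *$Q=P_\mu$ for a contractive idempotent functional $\mu$;*
- (b) *$Q$ is $\tau$-invariant;*
- (c) *$P$ is $\tau$-invariant;*
- (d) *$Q\in D(\tau_{i/4})$;*
- (e) *$\Delta(Q)(Q\otimes1)=Q\otimes P_1$ for some projection $P_1$.*

Here what goes beyond [K] is that each of (c), (d), (e) implies (b).

**Theorem C.** *Every invariant subalgebra $N\subset M$ satisfies $\tau_t(N)=N$ for all $t$ and $R(N)=N$. Consequently $(N,\Delta|_N)$ is a locally compact quantum group.*

This removes both the scaling and the integrability hypothesis from the subgroup theorem of [KK] and [FK].

**Corollary D.** *The map $\mathbb H\mapsto L^\infty(\mathbb G/\mathbb H)$ is a bijection from the closed quantum subgroups of $\mathbb G$, in the sense of Vaes, onto all normal left coideals of $L^\infty(\mathbb G)$. Compact quantum subgroups correspond to integrable normal left coideals.*

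No separability, regularity or amenability is assumed. The proof of Theorem C, in Section 6, is independent of Sections 3–5.

## 2. Preliminaries

For $(M,\Delta)$ we use the notation of [KV1], [KV2], [V]. The algebra $M$ acts on the GNS space $H$ of its left Haar weight, with modular conjugation $J$. Its Kustermans–Vaes dual $\hat M\subset B(H)$ has left Haar weight $\hat\varphi$, GNS map $\hat\Lambda$, and modular data $\hat J,\hat\nabla$. Inner products are linear in the first variable. We use the following standard facts.

**(Q1)** There are unitaries $W\in M\bar\otimes\hat M$ and $V\in\hat M'\bar\otimes M$ with
$$\Delta(x)=W^*(1\otimes x)W=V(x\otimes1)V^*.$$
The slices $(\omega\otimes\mathrm{id})(W)$ and $(\mathrm{id}\otimes\omega)(V)$ are σ-weakly dense in $\hat M$ and $\hat M'$ respectively. Moreover $\tau_t(x)=\hat\nabla^{it}x\hat\nabla^{-it}$, $R(x)=\hat Jx^*\hat J$ and $J\hat MJ=\hat M$.

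**(Q2)** We have $R\tau_t=\tau_tR$, $\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta$ and $\Delta R=(R\otimes R)\Delta^{\mathrm{op}}$. The graph of $S$ is the σ-weak closure of the space of pairs
$$\big((\mathrm{id}\otimes\omega)(W),\ (\mathrm{id}\otimes\omega)(W^*)\big),\qquad\omega\in\hat M_*.$$

**(Q3)** The span of $M\hat M$ is σ-weakly dense in $B(H)$ [VV, Proposition 2.5]. Taking adjoints and conjugating by $J$ and $\hat J$ gives the same for $\hat MM'$ and $\hat M'M'$. In particular $M\cap\hat M'=\mathbb C1$.

For real $s$, the domain $D(\tau_{is})$ consists of those $x$ for which $t\mapsto\tau_t(x)$ has a bounded σ-weakly continuous extension to the closed strip between $\mathbb R$ and $\mathbb R+is$, holomorphic inside. It is an algebra, $\tau_{is}$ is multiplicative on it, and $\tau_{is}(x)^*=\tau_{-is}(x^*)$. We need two consequences of function theory on a strip.

**(F1)** If $s\ne0$ and both $x\in D(\tau_{is})$ and $\tau_{is}(x)$ are self-adjoint, then $x$ is $\tau$-invariant. Indeed, for hermitian $\omega\in M_*$, the bounded function $\omega(\tau_z(x))$ is real on both boundary lines, hence constant.

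**(F2)** For $x\in D(\tau_{-i/2})$, the Poisson formula gives
$$\tau_{-i/4}(x)=\int_{\mathbb R}\frac{\tau_t\big(x+\tau_{-i/2}(x)\big)}{\cosh 2\pi t}\,dt.$$
So $\tau_{-i/4}(x)$ depends σ-weakly continuously on the pair $(x,S(x))$.

## 3. Three lemmas

**Lemma 1.** (a) *The map $a\otimes b\mapsto\Delta(a)(1\otimes b)$ is injective on the algebraic tensor product $M\odot M$.*

(b) *Let $Q\in M$ be a nonzero projection, and put*
$$x_\omega=(\mathrm{id}\otimes\omega)\big(W(1\otimes Q)\big)\in D(S),\qquad\omega\in B(H)_*.$$
*There is a net of functionals $\omega$ along which $x_\omega$, $S(x_\omega)$ and $\tau_{-i/4}(x_\omega)$ all tend σ-weakly to $1$.*

*Proof.* (a) Suppose $\sum_j\Delta(a_j)(1\otimes b_j)=0$. Multiplying on the left by $W$ and slicing the first leg gives $\sum_ja_jyb_j=0$ for all $y\in\hat M$. This persists for $y\in\hat MM'$, and so holds for all $y\in B(H)$ by (Q3). Taking $y$ of rank one gives $\sum_j a_j\otimes b_j=0$.

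(b) If $y\in\hat M$ and $yQ=0$, then $y\hat M'M'Q=0$, so $y=0$ by (Q3). By Hahn–Banach, the functionals $y\mapsto\omega(yQ)$ are norm dense in $\hat M_*$. By (Q2), the pairs $(x_\omega,S(x_\omega))$ are σ-weakly dense in the graph of $S$, which contains $(1,1)$. Now apply (F2). ∎

**Lemma 2.** *Let $P$ and $Q\ne0$ be projections with $\Delta(Q)(1\otimes Q)=P\otimes Q$, and let $x_\omega$ be as above. Then $x_\omega P\in D(S)$ and $S(x_\omega P)\in PM$. Moreover,*
$$P\in D(S)\ \text{ and }\ S(P)=P\quad\Longleftrightarrow\quad\Delta(Q)(P\otimes1)=P\otimes Q.$$

*Proof.* The hypothesis says that $(1\otimes Q)W(1\otimes Q)=W(P\otimes Q)$. Thus $x_\omega P=(\mathrm{id}\otimes\omega)((1\otimes Q)W(1\otimes Q))$ lies in $D(S)$, and
$$S(x_\omega P)=(\mathrm{id}\otimes\omega)\big((1\otimes Q)W^*(1\otimes Q)\big)=(\mathrm{id}\otimes\omega)\big((P\otimes Q)W^*\big)\in PM.$$
On the other hand,
$$PS(x_\omega)=(\mathrm{id}\otimes\omega)\big((P\otimes1)\Delta(Q)W^*\big).$$
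Hence $\Delta(Q)(P\otimes1)=P\otimes Q$ holds if and only if $S(x_\omega P)=PS(x_\omega)$ for all $\omega$.

If $S(P)=P$, this identity holds because $S$ is antimultiplicative. Conversely, if it holds, take the limit along the net of Lemma 1(b). This puts $(P,P)$ in the graph of $S$. ∎

The next lemma is the source of the constant $1/4$.

**Lemma 3.** *Let $p,\bar p\in M$ be nonzero idempotents with the same range, such that*
$$(1\otimes p)\Delta(p)=p\otimes p,\qquad\Delta(\bar p)(\bar p\otimes1)=\bar p\otimes\bar p.$$
*Then $p=p^*$.*

*Proof.* Equality of ranges means $\bar pp=p$ and $p\bar p=\bar p$. Let $f$ be the orthogonal projection onto $(\ker p)^\perp$, so that $pf=p$ and $fp=f$. Multiply the first hypothesis on the left by $1\otimes f$, and the second on the right by $p\otimes1$. We obtain
$$(1\otimes f)\Delta(p)=p\otimes f,\qquad\Delta(1-\bar p)(p\otimes1)=p\otimes(1-\bar p).\tag{1}$$

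Let $\zeta\in fH$ be a unit vector. The first identity in (1) gives an orthogonal decomposition
$$\Delta(p)(\zeta\otimes\zeta)=p\zeta\otimes\zeta+r,\qquad r\in H\otimes(1-f)H.$$
Thus $\|r\|^2\le\|p\|^2-\|p\zeta\|^2$. Apply $\Delta(1-\bar p)$, which kills the left side. The second identity in (1) gives
$$p\zeta\otimes(1-\bar p)\zeta=-\Delta(1-\bar p)r,$$
and therefore
$$\|p\zeta\|\,\|(1-\bar p)\zeta\|\le\|1-\bar p\|\big(\|p\|^2-\|p\zeta\|^2\big)^{1/2}.$$

Choose unit vectors $\zeta_n\in fH$ with $\|p\zeta_n\|\to\|p\|$. Then $(1-\bar p)\zeta_n\to0$. Since $1-p=(1-p)(1-\bar p)$, also $(1-p)\zeta_n\to0$. Hence $\|p\|=1$, and an idempotent of norm one is self-adjoint. ∎

## 4. Proof of Theorem A

### Part 1

The equivalence (a)⇔(b) is [FK], and (b)⇒(c) is trivial.

**(c) implies (b) and (d).** Put $p=\tau_{i/4}(P)$ and $\bar p=R(p)^*$. Both are nonzero idempotents, and $p^*=\tau_{-i/4}(P)$. Analytic continuation of the group-like identity and its adjoint gives
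$$\Delta(p)(1\otimes p)=p\otimes p=(1\otimes p)\Delta(p).$$
The map $x\mapsto R(x)^*$ is a multiplicative antilinear involution that reverses the comultiplication. Hence $\Delta(\bar p)(\bar p\otimes1)=\bar p\otimes\bar p$.

We show that $p$ and $\bar p$ have the same range. Lemma 2 with $Q=P$ gives $S(x_\omega P)\in PM$. Applying $R$, we get
$$\tau_{-i/2}(x_\omega P)\,(1-R(P))=0.$$
Both factors belong to $D(\tau_{i/4})$. Applying $\tau_{i/4}$ gives
$$\tau_{-i/4}(x_\omega)\,p^*\,(1-R(p))=0.$$
By Lemma 1(b), $p^*(1-R(p))=0$, that is, $\bar pp=p$. Applying $x\mapsto R(x)^*$ gives $p\bar p=\bar p$.

By Lemma 3, $p$ is self-adjoint, so (b) follows from (F1). Then $p=P$ and $\bar p=R(P)$ are orthogonal projections with the same range, which gives (d).

**(d) implies (e).** Apply $R\otimes R$ to the group-like identity, flip the legs, and take adjoints.

**(e) implies (b).** Lemma 2 with $Q=P$ gives $S(P)=P$. So $\tau_{-i/2}(P)=R(P)$ is self-adjoint, and (F1) applies. ∎

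### Part 2

We use the projection attached to a non-standard Podleś sphere through a twisted primitive element, as in [Ko]. Such projections were observed to be non-invariant in [K, Example 1.7]. The analytic estimate is what we add.

For $\mathbb G=SU_q(2)$ we have $M=\prod_{d\ge0}B(H_d)$, where $H_d$ has orthonormal basis $e_0,\dots,e_d$ (see [NT]). The standard generators act by
$$Ke_n=q^{d-2n}e_n,\qquad Ee_0=0,\qquad Ee_{n+1}=a_ne_n,$$
where, for $0\le n<d$,
$$a_n=\frac{q^{1/2-n}}{1-q^2}\,b_n,\qquad b_n=\sqrt{(1-q^{2n+2})(1-q^{2d-2n})}.$$
We have $\Delta(K)=K\otimes K$ and $\Delta(E)=E\otimes1+K\otimes E$. Thus $S^2=\operatorname{Ad}K^{-1}$ and $\tau_t=\operatorname{Ad}K^{-it}$. All these formulas are read in the finite-dimensional blocks.

Let $X=E+E^*$, and let $P=(P_d)_d$ be its kernel projection. Since $\Delta(X)=X\otimes1+K\otimes X$, the projection $1\otimes P$ commutes with $\Delta(X)$, and $\Delta(X)(1\otimes P)=X\otimes P$. Comparing kernels on the range of $1\otimes P$ gives $\Delta(P)(1\otimes P)=P\otimes P$.

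The equation $Xv=0$ reads $a_nv_{n+1}+a_{n-1}v_{n-1}=0$ for $0\le n\le d$, with $a_{-1}=a_d=0$. For odd $d$ it has only the zero solution. For even $d$, the solutions are the multiples of the vector $v$ with vanishing odd coordinates and
$$v_{2j}=(-q)^j\prod_{k<j}\frac{b_{2k}}{b_{2k+1}},\qquad 0\le j\le d/2.$$
For $d=2$ this is not an eigenvector of $K$. So $P$ is nonzero and not $\tau$-invariant.

Put $\kappa=\prod_{k\ge1}(1-q^{2k})>0$. Every product of $b_n$ with distinct indices lies in $[\kappa,1]$, so $|v_{2j}|\le\kappa^{-1}q^j$. For $|s|<1/4$ it follows that
$$\|K^{\pm s}v\|^2\le\kappa^{-2}q^{\pm2ds}\sum_{j\ge0}q^{(2-8|s|)j}.$$
Since $\|v\|\ge1$,
$$\|\tau_{t+is}(P_d)\|=\frac{\|K^sv\|\,\|K^{-s}v\|}{\|v\|^2}\le\frac{\kappa^{-2}}{1-q^{2-8|s|}}.$$
This bound is independent of $d$ and $t$, and is uniform on closed substrips. Hence $P\in D(\tau_{is})$ for every $|s|<1/4$. ∎

### Part 3

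Multiples of $P_\omega$ satisfy the equations by Part 1. Conversely, let $x\ne0$ be a solution, with range projection $e$. The equations give
$$\Delta(x)(1\otimes e)=x\otimes e,\qquad\Delta(x)(e\otimes1)=e\otimes x.$$
Multiplying on the right by $e\otimes e$ gives $xe\otimes e=e\otimes xe$, so $xe=ce$ for a scalar $c$.

Put $b=x(1-e)$. Then $bb^*\in eMe$ and $xx^*=|c|^2e+bb^*$. The projections $e\otimes e$, $(1-e)\otimes e$ and $e\otimes(1-e)$ are mutually orthogonal. Inserting their sum between $\Delta(x)$ and $\Delta(x)^*$ gives
$$\Delta(xx^*)\ge|c|^2e\otimes e+bb^*\otimes e+e\otimes bb^*.$$
Taking norms, $|c|^2+\|b\|^2\ge|c|^2+2\|b\|^2$. So $b=0$ and $x=ce$. The projection $e$ is then group-like and satisfies (e), and Part 1 applies. ∎

### Part 4

Let $\eta$ be the GNS map of the right Haar weight of $\mathbb G$. Kasprzak [K, Proposition 1.5 and Theorem 1.8] proved that the map in question is injective. He also proved that its image consists of the group-like projections whose range contains a nonzero vector $\eta(a)$. We check that every nonzero projection $P\in M$ has this last property.

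In the conventions of [FK] and [K], $\mathbb G^{\mathrm{op}}$ is the Kustermans–Vaes dual of $(M,\Delta^{\mathrm{op}})$, and $\eta$ is the dual GNS map. Let $\Gamma$ be the corresponding GNS map of the right Haar weight of $(M,\Delta)$. Let $\mathcal E$ be the space of vectors $\xi$ for which there is $\omega\in M_*$ with
$$\omega(x^*)=\langle\xi,\Gamma(x)\rangle\qquad(x\in D(\Gamma)).$$
By the construction of the dual Haar weight [KV1, Section 8], $\mathcal E$ is dense and is contained in the range of $\eta$.

If $\omega$ represents $\xi$, then $\omega(\,\cdot\,P)$ represents $P\xi$. So $P\mathcal E\subset\mathcal E$, and $P\mathcal E\ne\{0\}$ by density. ∎

## 5. Proof of Theorem B

We use two results of [K, Theorems 2.1 and 3.1]. First, (a) implies (b) and (e). Second, a nonzero $\tau$-invariant projection $Q_0$ with $\Delta(Q_0)(Q_0\otimes1)=Q_0\otimes P$, where $P$ is group-like, equals $P_\mu$ for a contractive idempotent $\mu$.

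Clearly (b) implies (c) and (d). Under (b), Theorem A gives $R(P)=P$, so the second result applies to $Q_0=R(Q)$. Composing the resulting functional with the universal unitary antipode of $\mathbb G$ gives (a). Three implications remain.

**(d) implies (c).** The element $P\otimes Q=\Delta(Q)(1\otimes Q)$ lies in $D((\tau\otimes\tau)_{i/4})$. Choose $\omega\in M_*$ with $\omega(Q)=1$ such that $t\mapsto\omega\circ\tau_t$ has a norm-entire extension. This is possible because entire functionals are norm dense. The formula
$$\tau_t(P)=(\mathrm{id}\otimes\omega\circ\tau_{-t})\big((\tau_t\otimes\tau_t)(P\otimes Q)\big)$$
shows that $P\in D(\tau_{i/4})$. Now apply Theorem A.

**(e) implies (c).** Apply $\Delta\otimes\mathrm{id}$ to (e) and multiply on the right by $1\otimes Q\otimes1$. This gives
$$(\Delta\otimes\mathrm{id})\Delta(Q)\,(P\otimes Q\otimes1)=P\otimes Q\otimes P_1=(P\otimes\Delta(Q))(1\otimes Q\otimes1).$$
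So $Y=\Delta(Q)(P\otimes1)-P\otimes Q$ satisfies $(\mathrm{id}\otimes\Delta)(Y)(1\otimes Q\otimes1)=0$. Slicing the first leg and using Lemma 1(a) for $\Delta^{\mathrm{op}}$ gives $Y=0$. Lemma 2 gives $S(P)=P$, and (F1) gives (c).

**(c) implies (b).** By Theorem A, $S(P)=P$. Each $Q_t=\tau_t(Q)$ is a right shift of $P$, so Lemma 2 gives $\Delta(Q_t)(P\otimes1)=P\otimes Q_t$. For $z=Q_tQ$ we obtain
$$\Delta(z)(1\otimes Q)=\Delta(Q_t)(P\otimes Q)=P\otimes z=\Delta(Q_t)(1\otimes z).$$
By Lemma 1(a), $z\otimes Q=Q_t\otimes z$. So either $Q_tQ=0$ or $Q_t=Q$. Continuity excludes the first alternative for small $t$. Hence $Q_t=Q$ for small $t$, and therefore for all $t$. ∎

## 6. Invariant subalgebras

Fix an invariant subalgebra $N\subset M$ and put
$$A=N'\cap\hat M.$$
We realize $A$ as a relative commutant inside the crossed product of $N$ by both left and right translations. This makes $A$ invariant under the modular group of a dual weight. We then identify that modular group on $A$ with $\operatorname{Ad}\hat\nabla^{it}$.

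### Facts on crossed products

Let $\alpha:Y\to M\bar\otimes Y$ be a left action on a von Neumann algebra, with crossed product $M\ltimes Y=\alpha(Y)\vee(\hat M\otimes1)$. We write n.s.f. for normal, semifinite and faithful.

**(V1)** We have $B(H)\bar\otimes Y=(B(H)\otimes1)\vee\alpha(Y)$ [V, Theorem 2.6]. In particular, the slices $(\omega\otimes\mathrm{id})\alpha(x)$ generate $Y$.

**(V2)** The dual action $\hat\alpha:M\ltimes Y\to\hat M\bar\otimes(M\ltimes Y)$ is trivial on $\alpha(Y)$ and sends $y\otimes1$ to $\hat\Delta^{\mathrm{op}}(y)\otimes1$. The map $T=(\hat\varphi\otimes\mathrm{id})\hat\alpha$ is an n.s.f. operator-valued weight from $M\ltimes Y$ to $\alpha(Y)$ [V, 2.2, 2.5 and 2.7].

**(V3)** Let $\theta$ be an n.s.f. weight on $Y$, with GNS data $(H_\theta,\Lambda_\theta)$. The natural representation of $M\ltimes Y$ on $H\otimes H_\theta$ is a GNS representation of the dual weight $\tilde\theta=\theta\circ\alpha^{-1}\circ T$, with
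$$\tilde\Lambda\big((y\otimes1)\alpha(x)\big)=\hat\Lambda(y)\otimes\Lambda_\theta(x)\qquad(y\in\mathfrak N_{\hat\varphi},\ x\in\mathfrak N_\theta)$$
[V, Section 3]. By [KV2, Proposition 3.1], $T(y^*y\otimes1)=\hat\varphi(y^*y)1$ for all $y\in\hat M$, including when the value is infinite. So if $x\ne0$ and $(y\otimes1)\alpha(x)\in\mathfrak N_{\tilde\theta}$, then $y\in\mathfrak N_{\hat\varphi}$.

These facts also apply to right actions $Y\to Y\bar\otimes M$, on passing to $\Delta^{\mathrm{op}}$. The crossed product is then generated by the image of $Y$ and $1\otimes\hat M'$ [V, Section 2]. We write $\hat\varphi'$ for the corresponding Haar weight on $\hat M'$.

We also use Haagerup's theorem [H, Theorem 4.7].

**(H)** If $T$ is an n.s.f. operator-valued weight onto a subalgebra and $\phi$ is an n.s.f. weight on that subalgebra, then $\phi\circ T$ is n.s.f. and $\sigma^{\phi\circ T}$ restricts to $\sigma^\phi$.

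### Step 1: recovering $N$ from $A$

By (V1) for right actions, every von Neumann subalgebra $N_1\subset M$ with $\Delta(N_1)\subset N_1\bar\otimes M$ is generated by the slices $(\mathrm{id}\otimes\omega)\Delta(x)$, $x\in N_1$. In particular, for $a\in B(H)$,
$$a\otimes1\text{ commutes with }\Delta(N)\quad\Longleftrightarrow\quad a\in N'.\tag{2}$$
We also have
$$N=M\cap A'.\tag{3}$$
This is the coduality theorem of [KS1], and we recall a proof. Put $N_1=M\cap A'=M\cap(N\vee\hat M')$, which contains $N$. Conjugation by $W^*$ fixes $1\otimes\hat M'$ and maps $1\otimes N$ into $N\bar\otimes M$. Hence $\Delta(N_1)\subset N\bar\otimes M$. So $N_1$ is generated by slices that lie in $N$, and $N_1=N$.

### Step 2: the two-sided crossed product

Fix an n.s.f. weight $\theta$ on $N$. Let $\tilde\theta$ be its dual weight on
$$\mathcal L_0=M\ltimes N=\Delta(N)\vee(\hat M\otimes1).$$

**Proposition 4.** *The modular group $\sigma^{\tilde\theta}$ preserves $A\otimes1$.*

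*Proof.* Put $\mathcal R_0=\Delta(N)\vee(1\otimes\hat M')$ and $\pi=(\Delta\otimes\mathrm{id})\Delta|_N$. On $H\otimes H\otimes H$, define
$$\begin{aligned}
\mathcal L&=(\mathrm{id}\otimes\Delta)(\mathcal L_0)=\pi(N)\vee(\hat M\otimes1\otimes1),\\
\mathcal R&=(\Delta\otimes\mathrm{id})(\mathcal R_0)=\pi(N)\vee(1\otimes1\otimes\hat M'),\\
\mathcal C&=\mathcal L\vee\mathcal R.
\end{aligned}$$

*Two operator-valued weights.* Since $\Delta(N)\subset M\bar\otimes N$, the map $\Delta\otimes\mathrm{id}$ is a left action on $\mathcal R_0$. Since $\Delta(N)\subset N\bar\otimes M$, the map $\mathrm{id}\otimes\Delta$ is a right action on $\mathcal L_0$. Both crossed products equal $\mathcal C$.

Let $\beta_l:\mathcal C\to\hat M\bar\otimes\mathcal C$ and $\beta_r:\mathcal C\to\mathcal C\bar\otimes\hat M'$ be the respective dual actions. By (V2), they give n.s.f. operator-valued weights
$$T_l=(\hat\varphi\otimes\mathrm{id})\beta_l\ \text{ from }\mathcal C\text{ to }\mathcal R,\qquad T_r=(\mathrm{id}\otimes\hat\varphi')\beta_r\ \text{ from }\mathcal C\text{ to }\mathcal L.$$
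The action $\beta_l$ is trivial on $\mathcal R$ and preserves $\hat M\otimes1\otimes1$. The action $\beta_r$ is trivial on $\mathcal L$ and preserves $1\otimes1\otimes\hat M'$. Checking on generators gives
$$(\beta_l\otimes\mathrm{id})\beta_r=(\mathrm{id}\otimes\beta_r)\beta_l=:\beta.$$

Under the isomorphism $\mathcal L_0\cong\mathcal L$, the restriction of $\beta_l$ is the dual action on $M\ltimes N$, as one again sees on generators. So $\theta_l=\theta\circ\pi^{-1}\circ T_l|_{\mathcal L}$ is the n.s.f. weight on $\mathcal L$ corresponding to $\tilde\theta$. Likewise, $\theta_r=\theta\circ\pi^{-1}\circ T_r|_{\mathcal R}$ is an n.s.f. weight on $\mathcal R$.

*They commute.* A normal weight is the supremum of the normal positive functionals it dominates. Hence, for $\rho\in\mathcal C_*^+$,
$$\langle T_l(m),\rho\rangle=\sup_{\omega\le\hat\varphi}\langle m,(\omega\otimes\rho)\beta_l\rangle.$$
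This holds for $m\in\mathcal C_+$, and by monotone approximation for $m$ in the extended positive part. The analogous formula holds for $T_r$. Thus, for $z\in\mathcal C_+$,
$$\langle T_lT_r(z),\rho\rangle=\sup_{\omega\le\hat\varphi,\ \omega'\le\hat\varphi'}(\omega\otimes\rho\otimes\omega')\beta(z)=\langle T_rT_l(z),\rho\rangle.$$
Therefore $\theta_l\circ T_r=\theta_r\circ T_l$. Call this weight $\Theta$. By (H), $\sigma^\Theta$ restricts to $\sigma^{\theta_l}$ on $\mathcal L$ and also preserves $\mathcal R$. So $\sigma^{\theta_l}$ preserves $\mathcal L\cap\mathcal R'$.

*The relative commutant.* It remains to prove that
$$\mathcal L\cap\mathcal R'=A\otimes1\otimes1.$$
The inclusion $\supset$ follows from (2). For the converse, every $z_0\in\mathcal L_0$ satisfies
$$(\mathrm{id}\otimes\Delta)(z_0)=V_{12}(z_0)_{13}V_{12}^*.\tag{4}$$
Indeed, (4) holds on $\Delta(N)$ by coassociativity, and on $\hat M\otimes1$ because $V\in\hat M'\bar\otimes M$.

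Suppose $z=(\mathrm{id}\otimes\Delta)(z_0)$ commutes with $\mathcal R$. Its third leg lies in $M$ and commutes with $\hat M'$, so it lies in $M\cap\hat M$. This intersection is $\mathbb C1$ by (Q3). By (4), the third leg of $(z_0)_{13}$ is then trivial too. So $z_0=a\otimes1$ and $z=a\otimes1\otimes1$ for some $a\in B(H)$.

Now (4) says that $a\otimes1$ commutes with $V$, so $a\in\hat M$. Finally, $z$ commutes with $\pi(N)$, so $a\otimes1$ commutes with $\Delta(N)$. By (2), $a\in A$. ∎

### Step 3: identifying the modular data on $A$

By Proposition 4, there is a one-parameter automorphism group $\gamma$ of $A$ with $\sigma_t^{\tilde\theta}(a\otimes1)=\gamma_t(a)\otimes1$. Represent $\mathcal L_0$ on $H\otimes H_\theta$ as in (V3), and let $\tilde J$ be the modular conjugation of $\tilde\theta$.

**Proposition 5.** *For $a\in A$ and $t\in\mathbb R$,*
$$\gamma_t(a)=\hat\nabla^{it}a\hat\nabla^{-it},\qquad\tilde J(a\otimes1)\tilde J=\hat Ja\hat J\otimes1.$$

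*Proof.* It suffices to treat $a$ in the σ-weakly dense $*$-algebra $A_\infty$ of $\gamma$-entire elements. By modular theory, if $z\in\mathfrak N_{\tilde\theta}$, then $z(a^*\otimes1)\in\mathfrak N_{\tilde\theta}$ and
$$\tilde\Lambda\big(z(a^*\otimes1)\big)=\tilde J\big(\gamma_{-i/2}(a)\otimes1\big)\tilde J\,\tilde\Lambda(z).$$
Take $z=(y\otimes1)\Delta(x)$ with $y\in\mathfrak N_{\hat\varphi}$ and $0\ne x\in\mathfrak N_\theta$. By (2), $z(a^*\otimes1)=(ya^*\otimes1)\Delta(x)$. So (V3) gives $ya^*\in\mathfrak N_{\hat\varphi}$ and
$$\hat\Lambda(ya^*)\otimes\Lambda_\theta(x)=\tilde J\big(\gamma_{-i/2}(a)\otimes1\big)\tilde J\,\big(\hat\Lambda(y)\otimes\Lambda_\theta(x)\big).$$
The bounded operator on the right therefore belongs to $B(H)\otimes1$. Since $\gamma_{-i/2}$ is a bijection of $A_\infty$, we can define $k:A_\infty\to B(H)$ by
$$\tilde J(a\otimes1)\tilde J=\hat Jk(a)\hat J\otimes1.$$
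Then $k(a^*)=k(a)^*$, and
$$\hat\Lambda(ya^*)=\hat Jk(\gamma_{-i/2}(a))\hat J\,\hat\Lambda(y).$$

For $y\in\mathfrak N_{\hat\varphi}\cap\mathfrak N_{\hat\varphi}^*$, it follows that $ay\in\mathfrak N_{\hat\varphi}\cap\mathfrak N_{\hat\varphi}^*$ and
$$\hat\nabla^{1/2}a\hat\Lambda(y)=\hat J\hat\Lambda(y^*a^*)=k(\gamma_{-i/2}(a))\hat\nabla^{1/2}\hat\Lambda(y).$$
These vectors $\hat\Lambda(y)$ form a core for $\hat\nabla^{1/2}$, so
$$k(\gamma_{-i/2}(a))\hat\nabla^{1/2}\subset\hat\nabla^{1/2}a.\tag{5}$$
Applying (5) to $a^*$ and taking adjoints gives $a\hat\nabla^{1/2}\subset\hat\nabla^{1/2}k(\gamma_{i/2}(a))$. Use this with $\gamma_{-i}(a)$ in place of $a$, and then use (5):
$$\gamma_{-i}(a)\hat\nabla\subset\hat\nabla^{1/2}k(\gamma_{-i/2}(a))\hat\nabla^{1/2}\subset\hat\nabla a.\tag{6}$$

We finish with the standard uniqueness argument for analytic generators (compare [H, Section 4]). Let $\xi,\zeta$ lie in spectral subspaces of $\hat\nabla$ for compact subsets of $(0,\infty)$. The function
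$$F(w)=\big\langle\gamma_w(a)\hat\nabla^{iw}\xi,\ \hat\nabla^{i\bar w}\zeta\big\rangle$$
is entire and bounded on horizontal strips. By (6), $F(w-i)=F(w)$. So $F$ is constant, which gives $\gamma_t(a)=\hat\nabla^{it}a\hat\nabla^{-it}$.

It follows that $\gamma_{-i/2}(a)\hat\nabla^{1/2}\subset\hat\nabla^{1/2}a$. Comparison with (5) shows that $k$ is the identity on $A_\infty$. This is the second assertion. ∎

### Proof of Theorem C

By Proposition 5, $\hat\nabla^{it}$ normalizes $A$. It also normalizes $M$, where it implements $\tau_t$. Hence $\tau_t(N)=N$ by (3).

For $a\in A$, the operator $\hat Ja\hat J\otimes1=\tilde J(a\otimes1)\tilde J$ commutes with $\mathcal L_0$, and so with $\Delta(N)$. By (2), $\hat JA\hat J\subset N'$. Therefore
$$R(N)=\hat JN\hat J\subset M\cap A'=N.$$
Since $R^2=\mathrm{id}$, equality holds. The last assertion is now the Baaj–Vaes theorem. ∎

### Proof of Corollary D

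Coduality $L\mapsto L'\cap M$ is a bijection between the left coideals of $L^\infty(\mathbb G)$ and those of $M$ [KS1, Theorem 3.9]. Under it, normal coideals correspond to invariant subalgebras [KS2, Proposition 4.3].

By Theorem C, the invariant subalgebras of $M$ are exactly the embedded algebras $L^\infty(\widehat{\mathbb H})$ of closed quantum subgroups $\mathbb H$. The codual of $L^\infty(\widehat{\mathbb H})$ is $L^\infty(\mathbb G/\mathbb H)$. This proves the first assertion.

Coduality preserves scaling invariance [KS2, Proposition 3.2], so every normal coideal is scaling-invariant. The second assertion now follows from [KK, Theorem 5.15], as stated in the introduction. ∎

**Remark.** The coefficients of a unitary representation of $(M,\Delta)$ generate an invariant subalgebra, so Theorem C applies to it. Thus the enlargement by the scaling group in the construction of Hopf images [JKS, Theorem 2.6] is never needed.
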